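# Embedded minimal annular ends from one curvature estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks and Pérez determined the conformal type and the Weierstrass data of every complete embedded minimal annular end of infinite total curvature in $\mathbb R^3$. We give a short proof. From Colding–Minicozzi theory it uses only a local curvature estimate for two disjoint disks. It uses no lamination theorem and does not assume the uniqueness of the helicoid, which follows as a corollary.

## 1. Introduction

"Embedded" means injectively immersed. We write $g$ for the stereographic Gauss map and $dh=dx_3+i\,dx_3^*$ for the height differential. Two surfaces are *asymptotic* if, on each of them, the distance to the other tends to zero at infinity.

**Theorem** (Meeks–Pérez [14, Theorem 1.1]). *Let $E\subset\mathbb R^3$ be a complete embedded minimal surface, diffeomorphic to $S^1\times[0,\infty)$, with infinite total curvature. Then:*

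1. *$E$ is properly embedded.*
2. *$E$ is conformally a punctured disk.*
3. *After a homothety and a rigid motion, a subend is parametrized by $\{|z|\ge R\}$ with*
$$dh=\Big(1+\frac{\lambda}{z-\mu}\Big)dz,\qquad g=e^{iz+f(z)},$$
*where $\lambda\ge0$, $\mu\in\mathbb C$, and $f$ is holomorphic with $f(\infty)=0$. Moreover, $E$ is asymptotic to the end of a helicoid if and only if its flux is zero, and then $\lambda=0$.*

Rigid motions must include reflections here, since the normal form fixes a handedness.

**Previous work.** Meeks and Rosenberg [19] proved the uniqueness of the helicoid using the work of Colding and Minicozzi [5, 6]. Bernstein and Breiner simplified that proof [2] and treated one-ended surfaces of finite genus without boundary [3], whose ends have zero flux. Hauswirth, Pérez and Romon [11] had found the asymptotics of embedded ends with zero vertical flux, assuming that $dg/g$ and $dh$ are meromorphic.

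To my knowledge, [14] contains the only previous proof of the full theorem. It takes properness from the arguments of [7], and then uses:

- the quadratic curvature decay theorem [16];
- the structure theorem for singular minimal laminations [17], which itself uses the uniqueness of the helicoid;
- parking garage limits [18];
- the extension and strict spiraling of multivalued graphs [5, 2];
- blow-up arguments from [19], to control the Gauss map.

**What is new.** The proof below needs nothing on this list. It rests on three arguments.

- Infinite total curvature makes intrinsic circles very long. The pigeonhole principle then gives a flat multivalued graph at every large scale (Section 4).
- We count the components of the complement of one horizontal section. We need neither strict spiraling nor a description of $E$ near its axis (Section 5).
- The Wiman–Valiron theorem shows that any wrong growth of $g$ forces a self-intersection (Section 6).

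The one deep input is the estimate (T) below. It is a local statement about disks, and its two ingredients already underlie the properness result quoted in [14]. Even properness is deduced from it here. The construction of examples with prescribed flux in [14] is a separate result and is not treated.

**Borrowed ideas.** Lemma 1(a) is the Gauss–Bonnet argument of [14, Lemma 3.1]. The idea of following two points that are close in space and far apart in the surface comes from [7]. The end of the proof of Lemma 3 is the stability lemma of [8, 16], based on a conformal change due to Gulliver and Lawson. Proposition 5 is a variant of Colding and Minicozzi's estimates for multivalued graphs. Graphs with zero boundary values and parabolicity play a similar role in [19]. Proposition 7 follows [15], and the computations of Section 7 are related to those in [11, 14].

## 2. Quoted results

Write $x=(\zeta,x_3)\in\mathbb C\times\mathbb R$. Let $A$ be the second fundamental form and $K$ the Gauss curvature. The Weierstrass formulas are
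$$d\zeta=\tfrac12\big(\overline{dh/g}-g\,dh\big),\qquad dx_3=\operatorname{Re}dh,\qquad |dx|=\tfrac12\big(|g|+|g|^{-1}\big)|dh|.\tag{1}$$
Euclidean balls are denoted by $B$ and intrinsic balls by $\mathcal B$. An intrinsic ball is a *geodesic disk* if it misses the boundary and its radius is less than the injectivity radius at its center.

**(T) Two-disk estimate** (Colding–Minicozzi). *There is $\varepsilon>0$ with the following property. If $\mathcal B_R(p)$ and $\mathcal B_R(q)$ are disjoint embedded minimal geodesic disks and $|p-q|\le\varepsilon R$, then $|A|\le1/(\varepsilon R)$ on $\mathcal B_{\varepsilon R}(p)$.*

This combines two published statements. By [7, Proposition 1.1], for a universal $\delta_1>0$, the component of $\mathcal B_R(p)\cap B_{\delta_1R}(p)$ through $p$ lies in $\mathcal B_{R/2}(p)$. The same holds for $q$. So the components through $p$ and $q$ in $B_{\delta_1R/2}(p)$ have their boundaries on the sphere, and they are disks by the convex hull property.

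Now apply [6, Corollary 0.4] with $cr=\delta_1R/2$. It provides $c>1$ and $\varepsilon'>0$ such that, if two disjoint embedded minimal disks in $B_{cr}$ with boundaries in $\partial B_{cr}$ both meet $B_{\varepsilon'r}$, then $|A|\le1/r$ on their components in $B_r$ that meet $B_{\varepsilon'r}$.

We also use four standard results.

- **(FS)** [10, Theorems 1 and 2]. A complete conformal metric on the unit disk admits no positive function $v$ with $\Delta v\le2Kv$.
- **(P)** [9]. A properly immersed minimal surface with boundary that lies in a half-space is parabolic: bounded harmonic functions on it are determined by their boundary values.
- **(HO)** [13], [20, §9]. If $\omega$ is a holomorphic one-form without zeros on an annular end and $|\omega|$ is complete, then the end is a punctured disk and $\omega$ is meromorphic at the puncture.
- **(WV)** [12]; see also [1, §2]. If $F$ is a transcendental entire function, there are $z_j\to\infty$ and $\nu_j\to+\infty$ such that $F(z_j)/z_j\to\infty$ and $F(z_je^{w/\nu_j})/F(z_j)\to e^w$ locally uniformly in $w\in\mathbb C$.

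Finally, two minimal surfaces with a common interior point either coincide near it or cross transversally at nearby points. Transversal crossings survive small perturbations. Since $E$ is embedded, this gives:

**(N)** *Smooth limits of rescaled pieces of $E$ that meet at an interior point coincide near that point.*

We pass to subends and subsequences freely. Statements about all sequences are turned into uniform statements by the usual argument by contradiction.

## 3. Intrinsic geometry and properness

Choose the origin off $E$.

**Lemma 1.** *After passing to a subend, the function $\rho=\max_{\partial E}|x|+\operatorname{dist}_E(\cdot,\partial E)\ge|x|$ has the following properties.*

*(a) If $\rho(p)$ is large, $\mathcal B_{\rho(p)/2}(p)$ is a geodesic disk.*

*(b) The level sets $C_r=\{\rho=r\}$ are circles, and their lengths satisfy $\ell(r)/r\to\infty$. Projection along shortest paths to $\partial E$ maps each $C_t$ with $t\ge r$ onto $C_r$, and does not increase the length of curves in $\{\rho\ge r\}$.*

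*Proof.* Take $\partial E$ to be a geodesic polygon. By Gauss–Bonnet, a simple geodesic loop cannot bound a disk. If it is essential, the annulus between it and $\partial E$ has total curvature bounded in terms of $\partial E$. Hence every such loop meets a fixed compact set. There are no conjugate points, so the injectivity radius at $p$ is at least $\operatorname{dist}_E(p,\partial E)-C$. This gives (a) for every subend.

It also shows that essential loops through distant points are long, so $E$ contains a shortest essential loop. This loop is a simple geodesic polygon. Its angles on the unbounded side are at least $\pi$, since otherwise a corner could be cut. Replace $E$ by that side.

Now $\partial E$ has no focal points, and by Gauss–Bonnet no point is joined to $\partial E$ by two shortest paths. We get global polar coordinates $d\rho^2+J^2d\theta^2$, with a fan of geodesics at each corner. Here $J_{\rho\rho}=-KJ\ge0$ and $J_\rho\ge0$. Thus $\ell'(r)\ge\int_{\rho\le r}|K|\to\infty$, and (b) follows. ∎

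**Proposition 2.** *$E$ is proper.*

*Proof.* Suppose that $p_n$ converges in $\mathbb R^3$ while $\rho_n=\rho(p_n)\to\infty$. We may assume $\rho_{n+1}\ge3\rho_n$. Apply (T) to the disks of radius $\rho_n/2$ about $p_n$ and $p_{n+1}$. It shows that large disks about $p_n$ subconverge to a plane $\Pi$. By (N), the interior of $E$ misses $\Pi$. So the distance $v$ to $\Pi$ is a positive harmonic function there, and $v(p_n)\to0$.

Apply (T) again, with the second disk in $\Pi$. Together with the interior estimates for positive harmonic functions, this gives
$$|\nabla v|\le Cv/\rho,\qquad |A|\le Cv/\rho^2$$
wherever $\rho$ is large and $v/\rho$ is small. The second bound uses $|\nabla^2v|=\sqrt{1-|\nabla v|^2}\,|A|$.

Follow the shortest path from $p_n$ to $\partial E$ until $\rho=\rho_n/3$. The first bound keeps $v\le Cv(p_n)$ on this path. By the second, its total curvature as a space curve tends to zero. Its endpoint therefore has $|x|=(\frac23+o(1))\rho_n$. This contradicts $|x|\le\rho=\rho_n/3$. ∎

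## 4. Flat sheets

Let $\tilde d$ be the distance on $E$ defined by the scale-invariant length element $|dx|/|x|$.

**Lemma 3.** *Let $r_n\to\infty$. Suppose that $p_n,q_n\in E$, that $|p_n|$ is comparable to $r_n$, that $|p_n-q_n|=o(r_n)$, and that $\tilde d(p_n,q_n)\to\infty$. Then, along a subsequence, there is a plane $\Pi$ with the following property. Over any compact part of the universal cover of $\Pi\setminus\{0\}$, the surfaces $E/r_n$ contain graphs through $p_n/r_n$ and through $q_n/r_n$ of functions tending smoothly to zero.*

If $0\notin\Pi$, this cover is $\Pi$ itself.

*Proof.* Rescale by $1/r_n$. Consider a sequence $p_n'$ at bounded $\tilde d$-distance from $p_n$. Call it *paired* if $|p_n'-q_n'|\to0$ for some $q_n'$ at bounded $\tilde d$-distance from $q_n$.

If $p_n'$ is paired, the geodesic disks of radius $|p_n'|/3$ about $p_n'$ and $q_n'$ are disjoint for large $n$. By (T), $|x||A|\le C$ on the $\tilde d$-balls of a universal radius $2c$ about both points. By (N), these balls have the same limit. Hence every sequence within $\tilde d$-distance $c$ of $p_n'$ is paired. By induction, every sequence at bounded $\tilde d$-distance from $p_n$ is paired and satisfies the curvature bound.

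The surfaces based at $p_n$ thus subconverge to a minimal immersion into $\mathbb R^3\setminus\{0\}$ that is complete for $|dx|/|x|$. Let $L$ be its universal cover. The surfaces based at $q_n$ give the same $L$, by analytic continuation. Over each compact part of $L$ we obtain two normal graphs. They are disjoint because $\tilde d(p_n,q_n)\to\infty$. By Harnack's inequality, their normalized differences subconverge to a positive solution of the Jacobi equation $\Delta v=2Kv$ on $L$.

On a minimal surface $\Delta\log|x|\ge0$. So the complete metric $|dx|^2/|x|^2$ has curvature $\tilde K=|x|^2(K+\Delta\log|x|)\ge|x|^2K$, and $\tilde\Delta v\le2\tilde Kv$. By (FS), $L$ is conformally $\mathbb C$. The positive superharmonic function $v$ is then constant, so $K\equiv0$. Thus $L$ maps into a plane $\Pi$, and by completeness it covers $\Pi\setminus\{0\}$. ∎

Let $r_n\to\infty$, and let $\Pi_n$ be planes through $0$. For each $n$ use coordinates in which $\Pi_n=\mathbb C\times\{0\}$. A *sheet over $\Pi_n$ at scale $r_n$* is a sequence of functions $u_n$, on domains exhausting $\mathbb C$, such that
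$$r_n\big(e^{\xi},u_n(\xi)\big)\in E,\qquad u_n\to0\ \text{ in }C^\infty_{\rm loc}(\mathbb C).$$
A sheet can be rewritten at any comparable scale, and over any planes making an angle $o(1)$ with $\Pi_n$. On a sheet, $|dx|/|x|$ converges to $|d\xi|$.

Any two sheets $u_n,v_n$ over the same planes and at the same scale satisfy
$$u_n-v_n=\big(u_n(0)-v_n(0)\big)\big(1+o(1)\big)\quad\text{in }C^\infty_{\rm loc}(\mathbb C).\tag{2}$$
Indeed, by embeddedness their difference vanishes identically or nowhere. In the second case it solves a linear elliptic equation that converges to Laplace's equation. Then (2) follows from Harnack's inequality, since positive harmonic functions on $\mathbb C$ are constant. In particular, (2) applies to $v_n(\xi)=u_n(\xi+2\pi i)$.

**Lemma 4.** *There are planes $\Pi_r\ni0$, defined for large $r$, such that for every sequence $r_n\to\infty$:*

*(a) some sheet over $\Pi_{r_n}$ at scale $r_n$ has $u_n(\xi+2\pi i)\ne u_n(\xi)$;*

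*(b) points $y_n\in E$ with $|y_n|/r_n\to1$ and $\operatorname{dist}(y_n,\Pi_{r_n})=o(r_n)$ lie on a sheet over $\Pi_{r_n}$, at bounded values of $\xi$.*

*Proof.* By Lemma 1 there are integers $N=N(r)\to\infty$ with $\ell(r/N)\ge N^2r$. Take $N$ points of $C_r$ whose projections divide $C_{r/N}$ into equal arcs. A path between two of them either reaches $C_{r/N}$ or has length at least $Nr$. In both cases
$$\int\frac{|dx|}{|x|}\ge\int\frac{|dx|}{\rho}\ge\log N.$$
All $N$ points lie in $\overline B_r$, so two of them, $p$ and $q$, satisfy $|p-q|=o(r)$. Let $\Pi_r$ be the plane through $0$ parallel to $T_pE$.

It suffices to prove (a) and (b) along a subsequence of any given sequence $r=r_n$. By (T) and (N), disks of radius $\varepsilon r/2$ about $p$ and $q$, rescaled by $1/r$, have the same limit. Moving $p$ and $q$ within these disks, we may assume $cr\le|p|\le\rho(p)\le2r$ for some $c>0$. Lemma 3 now gives a plane $\Pi$. It contains the limit disk, so it is parallel to $\lim\Pi_r$.

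Suppose that, for infinitely many $n$, the graph through $p/r$ closes up after one turn over the circle $\Pi\cap\partial B_{10}$. This is automatic if $0\notin\Pi$. We get a simple loop $\Gamma\subset E$ of length $O(r)$ on which $|x|\sim10r$. Essential loops in $\{\rho\ge r\}$ have length at least $\ell(r)$, so $\Gamma$ bounds a disk in $E$. By the convex hull property this disk lies on the inner side of $\Gamma$, and so it contains $p$. But the shortest path from $p$ to $\partial E$ stays in $\overline B_{2r}$ and misses $\Gamma$. This contradiction proves that $0\in\Pi$, and proves (a).

In (b), $y_n$ is within $o(r_n)$ of a point on the sheet through $p$ and of a point on the sheet through $q$. The $\tilde d$-distance between these two points tends to infinity. So Lemma 3 applies to $y_n$ and one of them, and the limit plane is again $\Pi$. ∎

By (a) and (N), the angle between $\Pi_r$ and $\Pi_t$ tends to zero as $r\to\infty$, uniformly for $t\in[r,2r]$.

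**Proposition 5.** *After a rotation, $\Pi_r\to\{x_3=0\}$. Every sheet over this plane satisfies, locally uniformly,*
$$u_n=(1+o(1))\,u_n(0)+O(r_n^{-3/4}).\tag{3}$$

*Proof.* Put $Q=\{|\operatorname{Re}\xi|\le1,\ |\operatorname{Im}\xi|\le4\}$.

*Step 1: one sheet continues to infinity.* Let $\tau(p)=\operatorname{dist}(p,\Pi_{|p|})/|p|$. If $r=|p|$ is large and $\tau(p)$ is small, then by Lemma 4(b) the point $p$ lies on a nearly flat multivalued graph over $\Pi_r$. Move radially outward on this graph to the point $p'$ with $|p'|=2r$.

Choose $\epsilon(r)\to0$ to bound the angle between $\Pi_r$ and $\Pi_{2r}$. By Lemma 4(a), we can also require that $E$ contain a graph $r(e^\xi,v(\xi))$ over $\Pi_r$ with $\|v\|_{C^1(Q)}\le\epsilon(r)$. Compare the two graphs using (2). As $r\to\infty$ and $\tau(p)\to0$, we get
$$\operatorname{dist}(p',\Pi_r)/r\le(1+o(1))\big(\tau(p)+\epsilon(r)\big)+\epsilon(r).$$
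So there is $\tau_0>0$ such that
$$\tau(p')\le\tfrac34\tau(p)+3\epsilon(r)\qquad\text{if $r$ is large and }\tau(p)\le\tau_0.$$
Start far out at a point $p_0$ with $\tau(p_0)\le\tau_0$, and set $p_{j+1}=p_j'$. Then $r_j=|p_j|=2^jr_0$ and $\tau(p_j)\to0$.

Let $u_j$ be the sheet through $p_j$ over $\Pi_{r_j}$, with $p_j$ on the line $\operatorname{Im}\xi=0$. For each fixed $l\in\mathbb Z$, the point $p_{j+l}$ lies on this sheet at $\xi=l\log2+o(1)$. By (2), the separations $\sigma_j=|u_j(2\pi i)-u_j(0)|$ satisfy $\sigma_{j+1}=(\frac12+o(1))\sigma_j$. Hence
$$\sigma_j=O(b^{-j}),\qquad b=2^{3/4}.$$

*Step 2: its curvature decays.* Let $Q_j\subset E$ be the part of the $j$-th graph over $Q$, and let $a_j=\max_{Q_j}|x||A|$. Then $a_j\to0$. We claim that $a_j=O(b^{-j})$.

If not, we select indices in the manner of Pólya peaks. Take $k\to\infty$ with $b^ka_k\to\infty$, and let $j=j(k)$ maximize $a_jb^{-|j-k|}$. Then $b^ja_j\ge b^ka_k$. So $j\to\infty$ and
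$$\sigma_j=o(a_j),\qquad a_{j+l}\le b^{|l|}a_j\quad\text{for all }l\ge-j.$$

Let $G_j(\xi)$ be the stereographic Gauss map of the $j$-th graph, chosen so that $G_j\to0$. After conjugation if necessary, it is holomorphic for a conformal structure that tends smoothly to the standard one. Also $|dG_j|$ is comparable to $|x||A|$. Put $F_j=(G_j-G_j(0))/a_j$.

On each compact part of the strip $|\operatorname{Im}\xi|\le\pi$ we have $|dF_j|\le Ce^{3|\operatorname{Re}\xi|/4}$ for large $j$, with $C$ universal. By (2), $F_j(\xi+2\pi i)-F_j(\xi)\to0$ in $C^1_{\rm loc}$. So $F_j$ subconverges in $C^1_{\rm loc}$ to a nonconstant entire function $F$ of period $2\pi i$ with
$$|F'(\xi)|\le Ce^{3|\operatorname{Re}\xi|/4}.$$
In the expansion $F=\sum_{l\in\mathbb Z}c_le^{l\xi}$, this bound forces $c_l=0$ for $l\ne0$. This contradiction proves the claim.

*Step 3: conclusion.* Consecutive pieces $Q_j$ overlap, and the normal varies by $O(b^{-j})$ on $Q_j$. So the normal converges, and we rotate to make its limit vertical. Then $Q_j$ has slope $O(r_j^{-3/4})$, and summing gives $x_3=O(r_j^{1/4})$ on $Q_j$. By the bound on $\sigma_j$, the same height bound holds on any fixed number of further turns.

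Thus $\Pi_r\to\{x_3=0\}$, and for any scales $r_n\to\infty$ there is a horizontal sheet $v_n=O(r_n^{-3/4})$. Now (3) follows from (2). ∎

## 5. The conformal type

Move the origin to another point off $E$, so that $0$ is a regular value of $x_3$ and $x_3<0$ on $\partial E$. The rescaled surfaces move by $O(1/r_n)$. So Lemmas 3 and 4 and formula (3) still hold, with every $\Pi_r$ horizontal.

**Proposition 6.** *$E\setminus\{x_3=0\}$ has finitely many components.*

*Proof.* By Lemma 4(b), there are $\delta,R>0$ such that $E$ has slope at most $1/10$ at its points in the bands
$$Z_t=\{|\zeta|=t,\ |x_3|\le\delta t\},\qquad t\ge R.$$
Each component of $E\cap Z_t$ is compact, and is a point or a multivalued graph $x_3=u(\theta)$ over the circle.

Call a component a *spiral* if it is an arc that makes at least one full turn. On a spiral, $u(\theta+2\pi)-u(\theta)$ has a fixed sign. So a spiral runs from the bottom of $Z_t$ to the top. After increasing $R$, every $Z_t$ contains a spiral, by Lemma 4(a). A closed component would separate the top of $Z_t$ from the bottom. Therefore
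$$E\cap Z_t\ \text{ contains no closed curve.}\tag{4}$$

We also take $R$ so large that $R^{1/3}<\delta R$ and that $\partial E$ lies inside the box $\{|\zeta|\le R,\ |x_3|\le R^{1/3}\}$. By properness, only finitely many components of $E\setminus\{x_3=0\}$ have closure meeting this box. Let $D$ be one of the others. By symmetry, assume $x_3>0$ on $D$. Call $D$ *tall* if it meets
$$S=\{x_3=|\zeta|^{1/3},\ |\zeta|\ge R\}.$$

*There are finitely many tall components.* Suppose $D$ meets $S$ at $|\zeta|=r$. Use (3) with $u_n(0)=r^{-2/3}$. If $R$ was chosen large enough, it shows that for each $t\in[r,2r]$ the set $D$ contains a full turn of a curve in $E\cap Z_t$. By (4) this curve is a spiral. It stays positive from that turn up to its top endpoint, and it reaches height zero on the way to its bottom endpoint. So $D\cap Z_t$ has points of every height in $(0,\delta t]$. In particular $D$ meets $S$ at $|\zeta|=2r$. By induction, the conclusion holds for all $t\ge r$.

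Suppose there are infinitely many tall components. The pigeonhole principle gives $r_n\to\infty$ and points $p_n,q_n\in Z_{r_n}$ of height $\delta r_n/2$, in different components, with $|p_n-q_n|=o(r_n)$. Any path between them contains a point of height zero. By Lemma 4(b), points at bounded $\tilde d$-distance from such a point have $x_3=o(|x|)$. Hence $\tilde d(p_n,q_n)\to\infty$, and Lemma 3 applies.

By (N), the limit plane is horizontal, so it is $\{x_3=\delta/2\}$. It misses the origin, so the graphs through $p_n$ are single-valued. They meet $Z_{r_n}$ in closed curves, contrary to (4).

*Every $D$ is tall.* Suppose $D$ is not tall. It is connected and has boundary points at height zero, so
$$D\subset\{|\zeta|>R,\ 0<x_3<|\zeta|^{1/3}\}.$$
Consider the set of points of $D$ that have another point of $D$ vertically above them. It is open because $D$ is locally a graph. It is closed in $D$ by properness and the same local property. It is not all of $D$, since each nonempty vertical fiber has a highest point. So it is empty, and $D$ is a graph over a planar domain.

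By (4), $D\cap Z_t$ consists of arcs of angle at most $2\pi$ with endpoints at height zero. Apply Wirtinger's inequality on these arcs, and integrate in $t$ using the slope bound. For Lipschitz $\phi$ with bounded support this gives
$$\int_D\frac{x_3^2\phi^2}{|\zeta|^2}\le5\int_D|\nabla(x_3\phi)|^2=5\int_Dx_3^2|\nabla\phi|^2.$$
The equality holds because $x_3$ is harmonic and vanishes on $\partial D$.

Take $\phi=(|\zeta|^{-2/5}-T^{-2/5})_+$ and let $T\to\infty$. We get $I\le\frac45I$ for $I=\int_Dx_3^2|\zeta|^{-14/5}$. But $0<I\le C\int_R^\infty t^{-17/15}dt<\infty$, a contradiction. ∎

**Proposition 7.** *$E$ is conformally a punctured disk, and $dh$ has a pole of order at least two at the puncture.*

*Proof.* Each curve of the regular level set $\{x_3=0\}$ separates $E$. So there are finitely many such curves, by Proposition 6. The spirals show that this level set is unbounded, and that $x_3$ is unbounded above and below. On a suitable subend, the level set therefore consists of finitely many disjoint proper rays. They cut the subend into sectors.

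Each closed sector is simply connected, has connected boundary, and is parabolic by (P). So it is conformally a half-plane $\{\operatorname{Re}w\ge0\}$. On it, $|x_3|$ is a positive harmonic function with compactly supported boundary values. The Herglotz representation and Schwarz reflection give
$$\pm dh=\big(a+O(w^{-2})\big)dw,\qquad a\ge0.$$

If $a>0$, both boundary rays have infinite $|dh|$-length. If $a=0$, both have finite length and $x_3$ is bounded on the sector. Adjacent sectors share a ray and $x_3$ is unbounded, so $a>0$ in every sector.

Outside a compact set, $dh$ therefore has no zeros, and the metric $|dh|$ consists of finitely many Euclidean half-planes glued along boundary rays. It is complete, so (HO) applies. The pole is not simple, since $x_3$ is unbounded in both directions. ∎

## 6. The Gauss map

A subend is now $\{|z|\ge R\}$, with $dh\sim cz^{m-1}dz$ for some $m\ge1$ and $c\ne0$. As $dh$ has no zeros, $g$ has no zeros or poles. Thus
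$$g=z^ke^{H(z)},\qquad k\in\mathbb Z,$$
with $H$ holomorphic. The function $H$ is unbounded, since the total curvature is infinite. We write $\eta=s+it$ for a branch of $\log g$.

**Lemma 8.** *Let $Y:\mathbb C\to\mathbb R^3$ have Weierstrass data $g=e^\eta$, $dh=\psi\,d\eta$, with $\psi$ a constant of modulus one. If $Y$ is a locally smooth limit of injectively parametrized pieces of $E$, moved by similarities, then $\psi=\pm i$.*

*Proof.* Write $\psi=a+ib$. By (1), up to translation,
$$Y(\eta)=\big(-e^{it}(a\cosh s+ib\sinh s),\ as-bt\big).$$

Suppose $b=0$. For each integer $l\ge1$, the geodesic disks of radius $l$ about $0$ and $2\pi il$ are disjoint in $\mathbb C$, and their centers have the same image. Applying (T) to the approximating pieces gives $|A|(0)\le1/(\varepsilon l)$. This is false for large $l$.

Suppose $ab\ne0$. On the line $t=as/b$ we have $x_3=0$ and $\zeta(-\eta)=\overline{\zeta(\eta)}$. The argument of $\zeta$ is unbounded along this line, so $\zeta(\eta)$ is real for some $s>0$. Then $Y(\eta)=Y(-\eta)$. The two normals could be parallel only if $e^{it}=\pm i$, and then $\zeta(\eta)$ would not be real. So the crossing is transversal, contrary to (N). ∎

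**Proposition 9.** *$H$ has a simple pole at infinity, $m=1$, and $dh/d\eta$ tends to a nonzero imaginary number.*

*Proof. Step 1: a local form of the data.* If $H$ has an essential singularity, apply (WV) to the entire part of its Laurent series. If $H$ has a pole of order $\nu$, put $\nu_j=\nu$ and take any $z_j\to\infty$. Let $\kappa=\lim m/\nu_j$, so that $\kappa=0$ in the first case.

Substitute $z=z_je^{w/\nu_j}$. In both cases $k\log z$ is negligible compared with $T_j=|H(z_j)|\to\infty$. After translating $w$ by a bounded imaginary constant, we have, locally uniformly,
$$\eta=T_j\big(e^w+o(1)\big),\qquad dh=c_j\big(e^{\kappa w}+o(1)\big)dw,\qquad c_j\ne0.$$
For large $j$, both $z$ and $\eta$ are injective on $\{|\operatorname{Re}w|\le1,\ |\operatorname{Im}w|\le2\}$. So $\eta$ is a coordinate on a piece of $E$. Put $L_j=|c_j|/T_j$, and pass to a subsequence with $c_j/|c_j|\to c_0$. Then
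$$\frac1{L_j}\frac{dh}{d\eta}\big(T_je^{i\alpha}+\eta'\big)\longrightarrow\psi(\alpha):=c_0e^{i(\kappa-1)\alpha},\tag{5}$$
uniformly for $|\alpha|\le\pi/2$ and bounded $\eta'$.

*Step 2: $\kappa=1$.* At $\alpha=\pm\pi/2$ we have $g=e^{\pm iT_j}e^{\eta'}$, and the first factor is a rotation about the vertical axis. So Lemma 8 shows that $\psi(\pm\pi/2)\in\{i,-i\}$.

Next let $\eta_\alpha=1+T_je^{i\alpha}$. By (1) and (5), the map $\eta'\mapsto\zeta(\eta_\alpha+\eta')$ equals, up to a similarity of $\mathbb C$ and an error $o(1)$ in $C^1_{\rm loc}$,
$$\psi(\alpha)e^{\eta'}+\beta\,\overline{\psi(\alpha)e^{-\eta'}},\qquad\beta=e^{-2\operatorname{Re}\eta_\alpha}\le e^{-2}.$$
This model has period $2\pi i$, and its differential at $0$ is uniformly invertible. So there is a point $\eta_\alpha^+=\eta_\alpha+2\pi i+o(1)$, continuous in $\alpha$, with $\zeta(\eta_\alpha^+)=\zeta(\eta_\alpha)$. By (5),
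$$x_3(\eta_\alpha^+)-x_3(\eta_\alpha)=L_j\big(-2\pi\operatorname{Im}\psi(\alpha)+o(1)\big).$$

The left side never vanishes, because $E$ is embedded. So $\operatorname{Im}\psi$ does not take both signs. If $\kappa\ne1$, however, $\psi$ moves monotonically around the unit circle, starting and ending in $\{i,-i\}$, and so takes both values $i$ and $-i$. Hence $\kappa=1$. This means that $H$ has a pole of order $m$. Then $dh/d\eta$ has a nonzero limit at infinity, and the limit is imaginary because $\psi\equiv\pm i$.

*Step 3: $m=1$.* Near infinity, $\{|g|=1\}$ consists of $2m$ curves with distinct limiting values of $\arg z$. Along them $d\eta$ is imaginary and $|dx|=|dh|$. So their tangents in $\mathbb R^3$ become vertical, and $|K|=|d\eta/dh|^2$ has a positive limit. On $m$ of them $x_3\to+\infty$.

If $m\ge2$, take points $p,q$ at height $T$ on two of these curves. Then $|p-q|=o(T)$. The numbers $|z(p)|$, $|z(q)|$ and $|z(p)-z(q)|$ are all comparable to $T^{1/m}$. Since $|dx|\ge|dh|$, the intrinsic distance from $p$ to $q$ is at least a constant times $T$. Now (T) gives $|A|(p)=O(1/T)$, a contradiction. ∎

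## 7. Normal form and asymptotics

The residue of $dh$ is real, because $x_3$ is single-valued. The normal form of a double pole gives a coordinate $w$ near infinity with $dh=(1+\lambda/w)dw$ and $\lambda\in\mathbb R$. By Proposition 9,
$$g=w^ke^{i\beta w+d+O(1/w)},\qquad\beta\in\mathbb R\setminus\{0\}.$$

A homothety makes $|\beta|=1$. The map $x\mapsto-x$, together with $w\mapsto-w$, changes the sign of $\lambda$. The reflection $x_1\mapsto-x_1$ replaces $g$ by $1/g$ and keeps $dh$. So we may assume $\lambda\ge0$ and $\beta=1$. With $\mu=-id$ and $z=w+\mu$,
$$dh=\Big(1+\frac\lambda{z-\mu}\Big)dz,\qquad g=z^ke^{iz+f(z)},\qquad f(\infty)=0.$$
It remains to prove that $k=0$ and to prove the statement about flux.

**Integration.** Let $\Omega_\pm=\{|z|\ge R,\ \pm\operatorname{Re}z\ge0\}$. We have $g\,dh=-i\,dg+O(|g/z|)\,dz$. Integrate from $z\in\Omega_\pm$ horizontally to $z\pm R$, and then vertically up to infinity. At a point $z'$ of this path,
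$$|g(z')/z'|\le C\,|g(z)/z|\,(1+|z'-z|)^{|k|+1}e^{-|z'-z|}.$$
So $g\,dh$ has a primitive $-ig\,(1+O(1/|z|))$ on each of $\Omega_\pm$. Integrating downward instead, $dh/g$ has a primitive $ig^{-1}(1+O(1/|z|))$. By (1), after a vertical translation, there are constants $c_\pm\in\mathbb C$ such that on $\Omega_\pm$
$$\zeta=c_\pm+ie^{it}\sinh s+O\Big(\frac{\cosh s}{|z|}\Big),\qquad x_3=t-k\arg z+\lambda\log|z|+O\Big(\frac1{|z|}\Big).\tag{6}$$

The two primitives of $g\,dh$ agree on the positive imaginary axis, since both tend to zero along it. So on the negative imaginary axis they differ by $\pm\oint g\,dh$. The two primitives of $dh/g$ agree on the negative imaginary axis. Hence $2|c_+-c_-|=|\oint g\,dh|$, which is the length of the horizontal part of the flux. The vertical part is $\pm2\pi\lambda$. Therefore
$$\text{the flux is zero}\iff c_+=c_-\ \text{ and }\ \lambda=0.\tag{7}$$

**Proof that $k=0$.** Fix an odd integer $l$. Consider the sectors $\pi/12<\pm\arg z<11\pi/12$, using the principal branch of $\log z$. By (6), $\log(2\zeta/i)$ has a branch equal to
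$$\eta+o(1)\ \text{ in the lower sector},\qquad-\bar\eta+l\pi i+o(1)\ \text{ in the upper sector}.$$
By (1), the derivatives of these errors also tend to zero.

So for large $T$, the plane curve $\log(2\zeta/i)=Te^{i\alpha}$, $|\alpha|\le\pi/3$, has a continuous lift to each sector:
$$z_1(\alpha)=-iTe^{i\alpha}(1+o(1)),\qquad z_2(\alpha)=iTe^{-i\alpha}(1+o(1)).$$
These are distinct points of $E$ on the same vertical line. By (6),
$$x_3(z_1)-x_3(z_2)=l\pi+k(\pi-2\alpha)+o(1).$$
If $k\ne0$, the open interval between $k\pi/3$ and $5k\pi/3$ contains an odd multiple of $\pi$. For a suitable $l$ the height difference then changes sign, so $E$ meets itself. Hence $k=0$.

**Zero flux implies that $E$ is asymptotic to a helicoid.** Now $\eta=iz+f(z)$ is a coordinate near infinity. Let $X(\eta)$ parametrize $E$, and let $\mathcal H(\eta)=(ie^{it}\sinh s,\ t)$ parametrize the standard helicoid $\mathcal H$. By (7), we have $\lambda=0$ and may translate so that $c_\pm=0$.

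For $|s|\le2$, (6) gives $X(\eta)-\mathcal H(\eta)=O(1/|\eta|)$. For $|s|\ge1$, it shows that $X(\eta)$ lies on the vertical line through $\mathcal H(\eta')$ for a point $\eta'=\eta+O(1/|\eta|)$, and that the two heights differ by $O(1/|\eta|)$. The map $\eta\mapsto\eta'$ is continuous and close to the identity, so it takes every large value with $|\operatorname{Re}\eta'|\ge2$. Thus $E$ and $\mathcal H$ are asymptotic. By elliptic estimates, the convergence is smooth.

**The converse.** Suppose $E$ is asymptotic to a helicoid $\mathcal H'$. By (6), as $n\to\infty$,
$$X(\eta\pm2\pi in)-\big(0,\ \pm2\pi n+\lambda\log2\pi n\big)\longrightarrow\mathcal H(\eta)+(c_\pm,0).$$
So every subsequential limit of the same translates of $\mathcal H'$ contains $\mathcal H+(c_\pm,0)$.

If the axis of $\mathcal H'$ were not vertical, the translated axes would go to infinity. The limits would then be discrete families of parallel planes, which is impossible. So the axis is vertical, and each limit is a vertical translate of $\mathcal H'$ that equals $\mathcal H+(c_\pm,0)$. Comparing axes gives $c_+=c_-$. Comparing heights shows that $\lambda\log n$ converges modulo $\pi$, so $\lambda=0$. By (7), the flux is zero. This completes the proof of the Theorem. ∎

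**Corollary** ([19], with [7]). *A complete, embedded, simply connected minimal surface without boundary in $\mathbb R^3$ is a plane or a helicoid.*

*Proof.* If the total curvature is finite, the surface has a single embedded end and is a plane. Otherwise the Theorem shows that it is conformally $\mathbb C$ and that $dh$ has a double pole at infinity. So $dh$ has no zeros, and $g$ omits $0$ and $\infty$. The entire function $dg/(g\,dh)$ tends to $i$ at infinity, so it equals $i$. These are the data of a helicoid. ∎
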